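\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\au}{a_{\rm uns}}
\newcommand{\as}{a_{\rm st}}

\title[A short proof of type II blow up]{Type II blow up manifolds for the energy supercritical wave equation: a short proof by differentiation in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
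We study radial solutions of
$$\pa_{tt}u-\Delta u-u^p=0$$
in dimension $d\ge 11$, with $p$ odd and above the Joseph--Lundgren exponent. Collot proved that for each integer $\ell>\alpha(d,p)$ there are type II blow up solutions which concentrate the ground state at the scale
$$\lambda(t)\sim c\,(T-t)^{\ell/\alpha},$$
and that they fill a Lipschitz manifold of codimension $\ell-1$. We give a short and self-contained proof of both statements, and remove an arithmetic assumption on $(d,p)$. In a backward cone the solution stays below the singular stationary state and increases with time. The first property makes the energy of a high time derivative of $u$ coercive, and the second gives its main commutator a favorable sign. No modulation of the soliton, hierarchy of correctors or Morawetz estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The focusing wave equation}

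Let $p\ge3$ be an odd integer. This paper concerns real valued radial solutions of
\begin{equation}\label{nlw}
(NLW)\qquad \pa_{tt}u-\Delta u-u^p=0,\qquad x\in\RR^d .
\end{equation}
We write $\bu=(u,\pa_tu)$, $r=|x|$ and
$$m=\frac2{p-1},\qquad s_c=\frac d2-m .$$
The equation is invariant under $u\mapsto\lambda^{-m}u(t/\lambda,x/\lambda)$, and so is the norm of $\bu$ in $\dot H^{s_c}\times\dot H^{s_c-1}$. In the energy supercritical range $s_c>1$, two stationary solutions play a role. One is the smooth radial ground state $Q$, with $\Delta Q+Q^p=0$ and $Q(0)=1$. The other is the singular state
$$\Phi(r)=c_\infty r^{-m},\qquad c_\infty^{p-1}=m(d-2-m).$$

\subsection{Earlier work on blow up for (NLW)}

For subconformal powers, blow up occurs at the rate of the ODE $u''=u^p$, as shown by Merle and Zaag \cite{MZ}. When $s_c=1$ a solution can instead concentrate a rescaled copy of $Q$. Such type II solutions were obtained by Krieger, Schlag and Tataru \cite{KST}, and from smooth data by Hillairet and Rapha\"el \cite{HR}.

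For $s_c>1$ this mechanism was discovered for the heat equation by Herrero and Vel\'azquez \cite{HV}; see also Mizoguchi \cite{Mi}. They linearize at $\Phi$ in self-similar variables and control the core of the solution by the maximum principle. Merle, Rapha\"el and Rodnianski \cite{MRR} found an approach which applies to the Schr\"odinger equation. Collot \cite{Co} carried it over to (NLW), and proved moreover that the blow up solutions form a Lipschitz manifold. Ghoul, Ibrahim and Nguyen \cite{GIN} treated supercritical wave maps by the same method. The proof in \cite{Co} builds a high order approximate profile with many parameters, and modulates them through orthogonality conditions. The remainder is then controlled by a high order energy adapted to $Q$, a fractional Sobolev energy and a Morawetz functional.

A second method matches expansions in three regions of space and then solves for a remainder from the blow up time. It was used by Bahouri, Marachli and Perelman \cite{BMP} for time-like minimal surfaces, and recently by Li \cite{Li1,Li2} for the supercritical Schr\"odinger equation. For (NLW) we know of no proof of the theorems below other than \cite{Co}. Our aim is to give a simpler one.

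\subsection{Statement of the results}

Assume
\begin{equation}\label{hyp}
d\ge11,\qquad p\ \text{odd},\qquad p>p_{JL}=1+\frac4{d-4-2\sqrt{d-1}} .
\end{equation}
Then $\triangle=(d-2)^2-4pc_\infty^{p-1}=4[(s_c-2)^2-(d-1)]$ is positive. We set
$$\gamma=\tfrac12\big(d-2-\sqrt\triangle\big),\qquad \alpha=\gamma-m .$$

\begin{theorem}[Type II blow up]\label{thm1}
Assume \eqref{hyp}. Let $\ell>\alpha$ and $s_+\ge\ell+C(d,p)$ be integers, where $C(d,p)$ is large enough. There is a radial datum $\bu^*\in C_c^\infty\times C_c^\infty(\RR^d)$ whose solution blows up at a finite time $T$ in the form
$$u(t,r)=\frac1{\lambda(t)^m}(Q+\varepsilon)\Big(t,\frac r{\lambda(t)}\Big),$$
with the following properties as $t\uparrow T$.

\noindent{\em (i) Rate:} $\lambda(t)=c\,(1+o(1))(T-t)^{\ell/\alpha}$ for some $c>0$.

\noindent{\em (ii) Convergence above scaling:} for $s_c<s\le s_+$,
$$\big\|\big(\varepsilon(t),\ \lambda^{m+1}\pa_tu(t,\lambda\,\cdot)\big)\big\|_{\dot H^s\times\dot H^{s-1}}\to0 .$$
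{\em (iii) Bounds below scaling:} for $1\le s<s_c$, $\ \limsup\|\bu(t)\|_{\dot H^s\times\dot H^{s-1}}<\infty$.

\noindent{\em (iv) Critical norms:} for some $c(d,p)>0$,
$$\|u(t)\|_{\dot H^{s_c}}=\big[c(d,p)\sqrt\ell+o(1)\big]\sqrt{|\log(T-t)|},\qquad \limsup\|\pa_tu(t)\|_{\dot H^{s_c-1}}<\infty .$$
\end{theorem}

For $1\le\sigma\le s_c+\frac1{p-1}$, let $X_\sigma$ be the space of radial pairs in $(\dot H^\sigma\cap\dot H^{s_+})\times(\dot H^{\sigma-1}\cap\dot H^{s_+-1})$.

\begin{theorem}[The blow up manifold]\label{thm2}
Under the same assumptions, for each such $\sigma$, the datum $\bu^*$ lies on a Lipschitz manifold of codimension $\ell-1$ in $X_\sigma$ with the following property. Every solution issued from it blows up in finite time, satisfies (i), and satisfies (ii) for the exponents $s\ge\sigma$. If its datum also belongs to $\dot H^1\times L^2$, it satisfies all of (i)--(iv).
\end{theorem}

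\noindent{\it Comments on Theorems \ref{thm1} and \ref{thm2}.}

\smallskip
\noindent{\it 1. Relation to \cite{Co}.} These are Theorems 1.1 and 1.2 of \cite{Co}. There one assumes in addition that $\frac d2-\gamma\notin\mathbb N$, and $\sigma$ is taken slightly above $s_c$. Norms of order less than $\sigma$ may be infinite on $X_\sigma$, so the statements about them need the last hypothesis of Theorem \ref{thm2}. It is also made in \cite[Section 4.2]{Co}.

\smallskip
\noindent{\it 2. What is quoted.} We use no result from \cite{Co} or from any other work on blow up. We quote Hardy and Sobolev inequalities, the fractional Leibniz rule, interior elliptic regularity and Brouwer's degree. The facts about $Q$ and about the Cauchy problem are derived in two short appendices.

\smallskip
\noindent{\it 3. Borrowed ideas.} Expanding around $\Phi$, enclosing the core between two ground states, and shooting on the unstable modes all go back to \cite{HV}; see \cite{CMR} for a parabolic energy method in self-similar variables. Commuting with $\pa_t$ and recovering space derivatives from the equation is classical \cite{DH}. It is related to the nonlinear adapted derivatives of Kim, Kwon and Oh \cite{KKO}. The sign of the time derivative of a potential was exploited for wave maps in \cite{RS,RR}. Our initial data are prepared in the spirit of the bounded derivative principle of Kreiss \cite{Kr}. The Lipschitz bound comes from an invariant cone, as in \cite{BJ}, and we follow \cite{Co} in measuring differences of solutions at a lower regularity. Our contribution is the observation that the inequalities $0<u<\Phi$ and $\pa_tu>0$ can be propagated for (NLW), and that they close the energy estimate for $\pa_t^ku$ for every large $k$.

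\medskip
\noindent{\bf Notations.} We put $f_\lambda=\lambda^{-m}f(\cdot/\lambda)$ and $\Lambda=m+r\pa_r$, so that $\lambda\pa_\lambda f_\lambda=-(\Lambda f)_\lambda$. The cut-off $\chi$ is smooth, radial, equal to $1$ for $r\le1$ and to $0$ for $r\ge\frac32$; as an exception, $\chi_R=\chi(\cdot/R)$. We set
$$k=s_+-1,\qquad K=16,\qquad B=B(0,K),\qquad \cH(\Omega)=H^{k+1}(\Omega)\times H^k(\Omega).$$
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,p,\ell,k$, unless stated otherwise.

\subsection{Strategy of the proof}

Take $T=1$ and work in the cone $r\le K(1-t)$.

\smallskip
\emph{(i) The origin of the rate.} The linearization of (NLW) at $\Phi$ has explicit solutions $r^{-\gamma}P_i(1-t,r)$, where $P_i$ is a homogeneous polynomial of degree $i$ with nonnegative coefficients. We look for $u$ such that $\Phi-u$ is close to a small positive multiple of the $\ell$-th one. Since $\Phi-Q_\lambda\approx\kappa\lambda^\alpha r^{-\gamma}$ for $r\gg\lambda$, this forces $\lambda^\alpha\approx c(1-t)^\ell$. The modes $i<\ell$ are unstable. One of them only shifts $T$, which leaves codimension $\ell-1$.

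\smallskip
\emph{(ii) The core is an elliptic problem.} At a fixed time, the functions $\pa_t^ju$ solve the radial ODEs $\Delta\pa_t^ju+\pa_t^j(u^p)=\pa_t^{j+2}u$. One bound on a Green function carries information from $r\sim1-t$ down to the origin. It shows that $u$ is close to some $Q_\lambda$, and that $0<u<\Phi$ and $\pa_tu>0$.

\smallskip
\emph{(iii) One energy estimate.} The function $z=\pa_t^ku$ solves a wave equation with potential $V=pu^{p-1}$. Since $0<u<\Phi$, its energy is coercive by Hardy's inequality. The only term in the energy identity which is not small and grows with $k$ is $-(2k+1)\int\pa_tV\,z^2$. It is nonpositive because $\pa_tu>0$.

\smallskip
\emph{(iv) The manifold.} The same estimates hold for the difference of two solutions, and we prove them in both settings at once. They give an invariant cone, and hence a Lipschitz graph.

\smallskip
Section \ref{sec2} contains the linear tools. Section \ref{sec3} defines the trapped regime and proves the a priori estimates. Theorem \ref{thm1} is proved in Section \ref{sec4} and Theorem \ref{thm2} in Section \ref{sec5}.

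\section{The stationary states and the linearized operators}\label{sec2}

\subsection{The ground state}

The next lemma is known; see \cite{JL,GNW,Co}. Appendix \ref{appA} contains a proof.

\begin{lemma}[Properties of $Q$]\label{lemQ}
One has $\alpha>2$, $0<Q<\Phi$ and $\Lambda Q\asymp(1+r)^{-\gamma}$. There are $\kappa,g>0$ such that, for every $j\ge0$,
\begin{equation}\label{expQ}
(r\pa_r)^j\big(Q-\Phi+\kappa r^{-\gamma}\big)=O(r^{-\gamma-g})\quad\text{as }r\to\infty .
\end{equation}
\end{lemma}

In particular $Q_\lambda$ decreases with $\lambda$. The potential at $\Phi$ is
$$V_\infty=p\Phi^{p-1}=\frac{\gamma(d-2-\gamma)}{r^2},\qquad\text{and}\qquad\gamma(d-2-\gamma)<\frac{(d-2)^2}4 .$$
Hardy's inequality on $B$ reads $\frac{(d-2)^2}4\int_B r^{-2}z^2\le\int_B|\nabla z|^2+\frac{d-2}{2K}\int_{\pa B}z^2$. So $-\Delta-V_\infty$ is coercive on $H^1_0(B)$. By the trace inequality, there are also $c_0\in(0,1]$ and $A_0\ge1+V_\infty(K)$, depending only on $d$ and $p$, such that
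\begin{equation}\label{hardy}
\int_B|\nabla z|^2-V_\infty z^2+A_0z^2\ \ge\ c_0\|z\|_{H^1(B)}^2\qquad\text{for all }z\in H^1(B).
\end{equation}
Our assumption on $s_+=k+1$ is
\begin{equation}\label{klarge}
k\ge2d,\qquad k\ge\ell+3+\frac d2+\frac{2A_0}{c_0}.
\end{equation}

\subsection{The modes of the singular state}

Let $\psi_i=0$ for $i<0$, and for $i\ge0$ let
$$\psi_i(r)=\sum_{0\le2l\le i}\frac{n_l\,r^{2l-\gamma}}{(i-2l)!},\qquad n_0=1,\quad n_l=\frac{n_{l-1}}{2l(2l+d-2-2\gamma)}>0 .$$
These functions belong to $H^1(B)$ because $2\gamma<d-2$. Termwise differentiation gives
\begin{equation}\label{psi}
(\Delta+V_\infty)\psi_i=\psi_{i-2},\qquad r\psi_i'=(i-\gamma)\psi_i-\psi_{i-1}.
\end{equation}

For $q\in\{k-2,k\}$, let $\cJ_q$ be the space of sequences of radial functions $v=(v_0,\dots,v_{q+1})$ in $H^1(B)^{q+1}\times L^2(B)$, with norm $\|v\|_q$. It contains the modes $\Psi_i=(\psi_{i-j})_{0\le j\le q+1}$. Every $v\in\cJ_q$ has a unique decomposition
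\begin{equation}\label{dec}
v=\sum_{i=0}^{q-1}a_i\Psi_i+\xi,\qquad \xi_j(K)=0\ \text{ for }0\le j<q,
\end{equation}
since these conditions form a triangular system for $a$ with diagonal $\psi_0(K)\ne0$. The map $v\mapsto a$ is linear and bounded, and $(\xi_q,\xi_{q+1})=(v_q,v_{q+1})$. We write
$$\au=(a_i)_{i<\ell},\qquad\as=(a_i)_{i>\ell},\qquad\Theta^2=\|v_q\|_{H^1(B)}^2+\|v_{q+1}\|_{L^2(B)}^2 .$$

\begin{lemma}[The last two components control the remainder]\label{lemdec}
Let $v\in\cJ_q$ satisfy $(\Delta+V_\infty)v_j=v_{j+2}+g_j$ on $B\setminus\{0\}$ for $0\le j<q$. Then
$$\|\xi\|_q+\sum_{j<q}|\pa_r\xi_j(K)|\lesssim\Theta+\sum_{j<q}\|rg_j\|_{L^2(B)} .$$
\end{lemma}

\begin{proof}
By \eqref{psi}, $\xi$ solves the same system as $v$. For $j<q$ we have $\xi_j\in H^1_0(B)$, where $C_c^\infty(B\setminus\{0\})$ is dense. Testing the equation against $\xi_j$ and using Hardy's inequality gives $\|\xi_j\|_{H^1}\lesssim\|\xi_{j+2}\|_{L^2}+\|rg_j\|_{L^2}$. A descending induction bounds $\|\xi\|_q$. The equation then bounds $\xi_j$ in $H^2(K/2,K)$, and hence bounds $\pa_r\xi_j(K)$.
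\end{proof}

\subsection{Inverting $\Delta+V$ near a concentrated ground state}

Fix $M>1$ with
\begin{equation}\label{defM}
\kappa M^{-\alpha}\le\frac1{4\,\ell!},\qquad\kappa M^\alpha\ge4K^\gamma\psi_\ell(K).
\end{equation}
Let $0<b\le1$ and $h=b^\alpha$. On $B$ we use the weights
$$\phi=(r+b)^{-\gamma},\qquad\vartheta=\Big(\frac b{r+b}\Big)^\alpha,\qquad W=\frac{\vartheta}{(r+b)^2},\qquad\omega_j=\phi+r^{-\frac{d-2-k+j}2}\quad(0\le j\le k).$$
They satisfy $\int_0^\infty rW\,dr\lesssim1$ and
\begin{equation}\label{weights}
\omega_j\lesssim\omega_{j+1},\qquad\omega_{j+2}\lesssim r^{-1}\omega_j,\qquad\omega_j\asymp\phi\ \text{ for }j\le k-d+2 .
\end{equation}
All products will be estimated by the following rule. If $2\le n\le p$, and if $k\ge j_1\ge\dots\ge j_n\ge0$ have sum at most $k+1$, then
\begin{equation}\label{prod}
(r+b)^{-m(p-n)}\prod_{i=1}^n(h\omega_{j_i})\lesssim hW\omega_{j_1}.
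\end{equation}
Indeed $j_2\le\frac{k+1}2\le k-d+2$, so that $h\omega_{j_i}\lesssim h\phi=\vartheta\,(r+b)^{-m}$ for $i\ge2$; and $m(p-1)=2$.

Radial functions satisfy $|z(r)|\lesssim r^{\theta-d/2}\|z\|_{H^\theta(B)}$ for $1\le\theta<\frac d2$, see \cite{CO}. Together with $H^{d-1}\subset L^\infty$, this gives
\begin{equation}\label{strauss}
|z|\lesssim r^{-\frac{d-2}2}\|z\|_{H^1(B)},\qquad|z|\lesssim\omega_j\|z\|_{H^{k+1-j}(B)} .
\end{equation}

We call a continuous radial potential $V$ \emph{admissible} if $pQ_{Mb}^{p-1}\le V\le pQ_{b/M}^{p-1}$ on $B$. By Lemma \ref{lemQ}, for admissible $V$,
\begin{equation}\label{adm}
0\le\Phi-Q_{Mb}\lesssim r^{-m}\vartheta\le hr^{-\gamma},\qquad0\le V_\infty-V\lesssim r^{-2}\vartheta .
\end{equation}

\begin{lemma}[Green function bounds]\label{lemG}
Let $V$ be admissible. The equation $(\Delta+V)\phi_V=0$ has a regular radial solution $\phi_V\asymp\phi$. Let $z\in H^2(B)$ be radial, $f=(\Delta+V)z$, $0<\rho\le K$ and $0\le j\le k$. Then
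\begin{equation}\label{G1}
\sup_{(0,\rho]}\frac{|z|}{\omega_j}\lesssim\frac{|z(\rho)|}{\phi(\rho)}+\int_0^\rho\frac{|f|}{\omega_j}\,r\,dr .
\end{equation}
If $z$ is continuous at the origin, then
\begin{equation}\label{G2}
\Big|\frac z{\phi_V}(\rho)-\frac z{\phi_V}(0)\Big|\lesssim\int_0^\rho\frac{|f|}\phi\,r\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The two extreme potentials have the positive solutions $\phi_+=(\Lambda Q)_{b/M}$ and $\phi_-=(\Lambda Q)_{Mb}$. Take $\phi_V(0)>0$. As long as $\phi_V>0$, the Wronskian identity shows that $\phi_V/\phi_+$ is nondecreasing and $\phi_V/\phi_-$ is nonincreasing. Hence $\phi_V>0$ on $[0,K]$. After normalizing the three functions to be $1$ at $r=K$, we get $\phi_-\le\phi_V\le\phi_+$, and $\phi_\pm\asymp\phi$ by Lemma \ref{lemQ}.

Next we have
$$\Big(\frac z{\phi_V}\Big)'(r)=\frac1{r^{d-1}\phi_V^2}\int_0^r\phi_Vf\,x^{d-1}dx,\qquad\int_x^\infty\frac{dr}{r^{d-1}\phi^2}\lesssim\frac1{x^{d-2}\phi(x)^2}.$$
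The inequality holds because $r^\gamma\phi$ increases and $2\gamma<d-2$. Fubini's theorem gives \eqref{G2}. It also gives, for $r\le\rho$,
$$|z(r)|\lesssim\frac{\phi(r)}{\phi(\rho)}|z(\rho)|+\int_0^r\Big(\frac xr\Big)^{d-2}\frac{\phi(x)}{\phi(r)}|f(x)|\,x\,dx+\int_r^\rho\frac{\phi(r)}{\phi(x)}|f(x)|\,x\,dx .$$
For $x\le r$, both $\phi(x)/\phi(r)$ and $\omega_j(x)/\omega_j(r)$ are at most $(r/x)^{(d-2)/2}$. For $r\le x\le K$ we have $(\omega_j/\phi)(x)\lesssim(\omega_j/\phi)(r)$, because $\omega_j/\phi\ge1$ is a convex function of $\log r$ which is $O(1)$ at $r=K$. So both kernels are $\lesssim\omega_j(r)/\omega_j(x)$, and \eqref{G1} follows.
\end{proof}

When applying \eqref{G1} we shall use two consequences of \eqref{weights} and Cauchy--Schwarz:
\begin{equation}\label{src}
\int_0^\rho\frac{\omega_{j+2}}{\omega_j}\,r\,dr\lesssim\rho,\qquad\int_0^K\frac{|f|}{\omega_{k-1}}\,r\,dr\le\int_0^K|f|\,r^{\frac{d-1}2}dr\lesssim\|f\|_{L^2(B)} .
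\end{equation}

\section{The trapped regime}\label{sec3}

\subsection{The bootstrap assumptions}

We work with solutions in $X_\sigma$; see Appendix \ref{appB}. Fix
$$\gamma'=\max\Big(\gamma,\frac{d-3}2\Big),\qquad0<\delta<\min\Big(g,\frac{d-2}2-\gamma'\Big),\qquad\eta=\min\Big(\frac14,\frac{\delta(\ell-\alpha)}{2d\alpha}\Big).$$
The large number $\tau_0$ is chosen last. For $0\le t<1$ let
$$\tau=\tau_0-\log(1-t),\qquad h=e^{-(\ell-\alpha)\tau},\qquad b=h^{1/\alpha},\qquad\text{so that}\quad b^\delta\le b^{2\delta/d}\le e^{-4\eta\tau}.$$
We write $o(1)$ for quantities which tend to $0$ as $\tau\to\infty$, uniformly in the solution and in $\tau_0$. Our unknowns are the rescaled time derivatives
$$u_j(\tau,y)=(1-t)^{m+j}\big((-\pa_t)^ju\big)\big(t,(1-t)y\big),\qquad0\le j\le k+1 .$$
In these variables $r$ stands for $|y|$. If $P$ is a homogeneous polynomial in one or two solutions, $P_j$ denotes the expression given by the Leibniz rule. For example $(u^p)_j=\sum_{j_1+\dots+j_p=j}\frac{j!}{j_1!\cdots j_p!}u_{j_1}\cdots u_{j_p}$. Equation \eqref{nlw} gives
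\begin{equation}\label{jet}
\Delta u_j+(u^p)_j=u_{j+2},\qquad\pa_\tau u_j=-u_{j+1}-(m+j+r\pa_r)u_j\qquad(0\le j<k).
\end{equation}
By the first relation and the Sobolev product laws, $u_j\in H^{k+1-j}(B)$ is a continuous polynomial function of $(u_0,u_1)\in\cH(B)$. We define $v\in\cJ_k$ by
\begin{equation}\label{defv}
v_0=h^{-1}(\Phi-u_0),\qquad v_j=-h^{-1}u_j\quad(j\ge1),
\end{equation}
and decompose it by \eqref{dec}.

\begin{definition}
A solution is \emph{trapped} at time $\tau$ if
\begin{gather}
Q_{Mb}\le u_0\le Q_{b/M}\ \text{ and }\ u_1\le0\ \text{ on }\overline B,\qquad\max_{1\le j<k}\ \sup_B\frac{|v_j|}{\omega_j}\le\tau,\label{T1}\\
\|\xi\|_k+|\as|\le e^{-\eta\tau},\qquad|a_\ell-1|\le\tfrac12,\label{T2}\\
|\au|\le e^{-\eta\tau}.\label{T3}
\end{gather}
Let $\epsilon_0$ be given by Lemma \ref{lemS}. We denote by $\cO$ the set of data in $X_\sigma$ for which, at $\tau=\tau_0$, all inequalities in \eqref{T1} are strict and
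\begin{equation}\label{init}
\|\xi\|_k+|\as|+|a_\ell-1|<e^{-2\eta\tau_0},\qquad\sup_{|x|\ge4}\|\bu(0)-(\Phi,0)\|_{\cH(B(x,3))}<\epsilon_0 .
\end{equation}
\end{definition}

By \eqref{strauss}, all these quantities are continuous in time and in the datum. In particular $\cO$ is open. Theorem \ref{thm1} will follow from the next statement, proved in Section \ref{sec4}.

\begin{proposition}[Existence of a trapped solution]\label{propmain}
If $\tau_0$ is large, there is a smooth compactly supported datum $\bu^*\in\cO$ whose solution is trapped for all $\tau\ge\tau_0$.
\end{proposition}

\subsection{Pointwise bounds and signs}

\begin{lemma}[Description of the core]\label{lemcore}
Let $u$ be trapped at time $\tau$, and define $\beta$ by $u_0(\tau,0)=\beta^{-m}$. Then on $B$
\begin{equation}\label{core}
|v_j|\lesssim\omega_j\quad(1\le j\le k),\qquad|u_0-Q_\beta|\lesssim hr^2\phi .
\end{equation}
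Moreover, all inequalities in \eqref{T1} are strict, and
\begin{equation}\label{match}
\kappa(\beta/b)^\alpha=a_\ell/\ell!+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=1/\tau$. By \eqref{T2} and \eqref{T3}, $\|v-a_\ell\Psi_\ell\|_k\lesssim e^{-\eta\tau}$. Hence $\|v\|_k\asymp1$ and, by \eqref{strauss},
\begin{equation}\label{outer}
r^\gamma v_j=a_\ell\,r^\gamma\psi_{\ell-j}+o(1)\quad\text{on }[\rho,K],\qquad0\le j\le k .
\end{equation}

\underline{Step 1:} \emph{proof of \eqref{core}.} The bound on $v_k$ is \eqref{strauss}. On $[\rho,K]$ the bounds on the $v_j$ follow from \eqref{outer}, since $b\le\rho$. On $(0,\rho]$ we use induction on $j=1,\dots,k-1$. The potential $V=pu_0^{p-1}$ is admissible, and
\begin{equation}\label{Rj}
(\Delta+V)v_j=v_{j+2}+h^{-1}R_j,\qquad R_j=(u^p)_j-pu_0^{p-1}u_j .
\end{equation}
Here $R_1=0$. Each monomial of $R_j$ has all its indices less than $j$, and at least two of them are nonzero. Since $0<u_0\lesssim(r+b)^{-m}$, the induction hypothesis and \eqref{prod} give $|R_j|\lesssim hW\omega_j$. Now apply \eqref{G1}. By \eqref{src} and \eqref{T1}, the term $v_{j+2}$ contributes $O(\rho\tau)=O(1)$ if $j\le k-2$, and $O(\|v_{k+1}\|_{L^2})=O(1)$ if $j=k-1$. Thus $|v_j|\lesssim\omega_j$.

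By \eqref{T1} we have $b/M\le\beta\le Mb$. The function $z=u_0-Q_\beta$ vanishes at the origin. It solves $(\Delta+\tilde V)z=u_2$ with the admissible potential $\tilde V=\sum_{i<p}u_0^iQ_\beta^{p-1-i}$. Since $|u_2|\lesssim h\phi$, \eqref{G2} gives $|z|\lesssim hr^2\phi$.

\underline{Step 2:} \emph{position of $u_0$.} For $b/M\le\beta'\le Mb$, \eqref{expQ} gives
$$h^{-1}r^\gamma(\Phi-Q_{\beta'})=\kappa(\beta'/b)^\alpha+o(1)\quad\text{on }[\rho,K].$$
We compare this with \eqref{outer} for $j=0$. Since $1/\ell!\le r^\gamma\psi_\ell\le K^\gamma\psi_\ell(K)$, the choice \eqref{defM} gives $Q_{Mb}<u_0<Q_{b/M}$ on $[\rho,K]$. Taking $\beta'=\beta$ and $r=\rho$, and using \eqref{core}, we get \eqref{match}. Therefore $\frac32M^{-\alpha}\le(\beta/b)^\alpha\le\frac12M^\alpha$. As $-\beta'\pa_{\beta'}Q_{\beta'}\asymp h\phi$, both $Q_{b/M}-Q_\beta$ and $Q_\beta-Q_{Mb}$ are $\gtrsim h\phi$. By \eqref{core}, the strict inequalities extend to $[0,\rho]$.

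\underline{Step 3:} \emph{sign of $u_1$.} By \eqref{outer}, $v_1\gtrsim\phi$ on $[\rho,K]$. Also $(\Delta+V)v_1=v_3=O(\phi)$. By \eqref{G2}, $v_1/\phi_V$ varies by $O(\rho^2)$ on $[0,\rho]$. Hence $v_1>0$ on $\overline B$.
\end{proof}

\subsection{Evolution equations for differences}

We now treat two situations together.
\begin{itemize}
\item[(A)] $u$ is trapped, $\tilde u=\Phi$, $q=k$ and $V=pu^{p-1}$.
\item[(B)] $u$ and $\tilde u$ are trapped, $q=k-2$ and $V=\sum_{i<p}u^i\tilde u^{p-1-i}$.
\end{itemize}
Case (B) is used only for Theorem \ref{thm2}. In both cases $V_0$ is admissible and $V_1\le0$. Put
$$v_j=h^{-1}(\tilde u_j-u_j),\qquad f_j=h^{-1}(\tilde u^p-u^p)_j,\qquad N=\|v\|_q,$$
and let $a,\xi,\Theta$ be attached to $v\in\cJ_q$. In case (A) this agrees with \eqref{defv}, and $N\asymp1$. In case (B),
\begin{equation}\label{fB}
f_j=\sum_{i\le j}\binom jiV_{j-i}v_i .
\end{equation}
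By \eqref{jet}, for $0\le j<q$,
\begin{gather}
\Delta v_j+f_j=v_{j+2},\label{ell}\\
\pa_\tau v_j=-v_{j+1}+(\ell-\gamma-j-r\pa_r)v_j .\label{evol}
\end{gather}
The error terms are
$$g_j=V_\infty v_j-f_j\ \ (j<q),\qquad F=f_q-V_0v_q,\qquad G=f_{q+1}-V_0v_{q+1}-(q+1)V_1v_q .$$

\begin{lemma}[Error terms and equations for the parameters]\label{lemerr}
In both cases,
\begin{gather}
\sum_{j<q}\|rg_j\|_{L^2(B)}+\|rF\|_{L^2(B)}+\|rG\|_{L^2(B)}+|F(K)|\lesssim b^\delta N,\label{err}\\
\|\xi\|_q\lesssim\Theta+b^\delta N,\qquad N\lesssim|a|+\Theta,\label{xi}\\
|\pa_\tau a_i-(\ell-i)a_i|\lesssim\Theta+b^\delta N\qquad(0\le i<q).\label{mod}
\end{gather}
In case (B), \eqref{err} and \eqref{xi} hold for any radial functions $v_j\in H^{q+1-j}(B)$ which solve the linear system \eqref{fB}, \eqref{ell} at one time.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{errpt}
|g_j|+|F|+|G|\lesssim N\vartheta\,r^{-2-\gamma'} .
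\end{equation}
This implies \eqref{err}, because $\vartheta\le(b/r)^\delta$ and $\gamma'+\delta<\frac{d-2}2$. To prove it we use $\omega_{k-1}\lesssim r^{-\gamma'}$ and $W\le r^{-2}\vartheta$.

In case (A), the quantities $hF$, $hG$ and $R_j$ are sums of monomials in $u_0,\dots,u_{k-1}$ with at least two nonzero indices. By \eqref{core} and \eqref{prod} they are $O(hW\omega_{k-1})$. Also $g_j=(V_\infty-V_0)v_j+h^{-1}R_j$ for $j\ge1$, and $0\le g_0\le(V_\infty-V_0)v_0$ by convexity. So \eqref{errpt} follows from \eqref{adm}.

In case (B), let $D_j=\sup_B|v_j|/\omega_{j+2}$ for $j\le q$, and $D=\max D_j$. By \eqref{strauss}, $D$ is finite and $D_q\lesssim N$. By \eqref{core} and \eqref{prod},
\begin{equation}\label{VB}
|V_lv_i|\lesssim D_iW\omega_{\max(l,i+2)}\qquad\text{for }l\ge1,\ i<q,\ l+i\le q+1 .
\end{equation}
Let $0<\rho<1$. Use \eqref{strauss} on $[\rho,K]$, and on $(0,\rho]$ apply \eqref{G1} and \eqref{src} to \eqref{ell}. This gives
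$$D_j\lesssim C(\rho)N+\rho D+\sum_{i<j}D_i\qquad(j<q).$$
By induction on $j$, $D\lesssim C(\rho)N+\rho D$. Choosing for $\rho$ a small constant, we get $D\lesssim N$. Now \eqref{errpt} follows from \eqref{VB} and \eqref{adm}.

Lemma \ref{lemdec} and \eqref{err} give \eqref{xi}, since $b$ is small. Finally insert \eqref{dec} in \eqref{evol} and set $r=K$. By \eqref{psi},
$$\sum_{i=j}^{q-1}\big(\pa_\tau a_i-(\ell-i)a_i\big)\psi_{i-j}(K)=-\xi_{j+1}(K)-K\pa_r\xi_j(K)\qquad(0\le j<q).$$
This system is triangular, and Lemma \ref{lemdec} bounds its right side. So $a$ is $C^1$ and \eqref{mod} holds.
\end{proof}

\subsection{Lyapunov monotonicity for the highest time derivative}

Define
$$\cE=\int_Bv_{q+1}^2+|\nabla v_q|^2-V_0v_q^2+A_0v_q^2-2Fv_q .$$

\begin{proposition}[Energy estimate]\label{propE}
In both cases,
\begin{equation}\label{coer}
c_0\Theta^2-Cb^\delta N^2\le\cE\le C\Theta^2+Cb^\delta N^2 .
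\end{equation}
On any interval on which the solutions are trapped we have, in the sense of distributions,
\begin{equation}\label{lyap}
\pa_\tau\cE+2\cE\le Cb^\delta N^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{err} and Hardy's inequality, $\int_B(|F|+|G|)|v_q|\lesssim b^\delta N^2$. Since $0\le V_0\le V_\infty$, \eqref{coer} follows from \eqref{hardy}.

For \eqref{lyap} we return to the variables $(t,x)$. Let $z=(-\pa_t)^q(\tilde u-u)$, and let $\mathsf F,\mathsf G$ be the expressions $F,G$ before rescaling and before division by $h$. Their definitions read
$$z_{tt}-\Delta z=Vz+\mathsf F,\qquad\mathsf F_t=qV_tz-\mathsf G .$$
Hence the density $e=z_t^2+|\nabla z|^2-Vz^2+A_0(1-t)^{-2}z^2-2\mathsf Fz$ satisfies
\begin{equation}\label{key}
\pa_te=2\operatorname{div}(z_t\nabla z)-(2q+1)V_tz^2+2\mathsf Gz+A_0\,\pa_t\big((1-t)^{-2}z^2\big).
\end{equation}
In the cone $r\le K(1-t)$ we have $V_t\ge0$, so the second term on the right can be dropped. Integrate over $r\le K(1-t)$. Since $K\ge1$ and $A_0\ge1+V_\infty(K)$, the flux through the moving boundary satisfies
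$$2z_tz_r-Ke\le K\big(2\mathsf Fz-(1-t)^{-2}z^2\big)\le K(1-t)^2\mathsf F^2 .$$
The resulting inequality, integrated in time, is justified by mollification: $V$ is $C^1$, and $z$ and $\mathsf F$ belong to $C(H^1_{\rm loc})\cap C^1(L^2_{\rm loc})$.

The integral of $e$ is a constant multiple of $e^{\Gamma\tau}\cE$, with $\Gamma=2(q+\gamma-\ell)+2-d$. After rescaling we therefore obtain
$$\pa_\tau\cE+\Gamma\cE\le2A_0\int_B\big(v_q^2+|v_qv_{q+1}|\big)+2\int_B|Gv_q|+K\int_{\pa B}F^2\le4A_0\Theta^2+Cb^\delta N^2 .$$
By \eqref{klarge}, $(\Gamma-2)c_0\ge4A_0$. So \eqref{lyap} follows from \eqref{coer}.
\end{proof}

\subsection{Space derivatives and the exterior of the cone}

From now on the scale is
$$\lambda(t)=u(t,0)^{-1/m}=(1-t)\beta .$$

\begin{lemma}[Bounds at every scale]\label{lemspace}
Let $\bu(0)\in\cO$, and let $u$ be trapped on $[\tau_0,\tau]$. For $|x|\le4$ and $R=|x|+\lambda$,
\begin{equation}\label{scales}
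\big\|R^m(u-Q_\lambda,R\,\pa_tu)(t,x+R\,\cdot)\big\|_{\cH(B(0,1/4))}\lesssim\epsilon(R):=b\Big(\frac\lambda R\Big)^{\alpha-1}+R^{\ell-\alpha}.
\end{equation}
For $1\le\varrho\le2$, the norm $\|(1-\chi_\varrho)\bu(t)\|_{X_\sigma}$ is bounded by a constant which depends on $\bu(0)$ but not on $t$.
\end{lemma}

\begin{proof}
\underline{Step 1:} \emph{the region $|x|\le8(1-t)$.} Put $y=x/(1-t)$ and $\rho=|y|+\beta$. On $B(0,\frac12)$ consider
$$z_0=\rho^m(u_0-Q_\beta)(y+\rho\,\cdot),\qquad z_j=\rho^{m+j}u_j(y+\rho\,\cdot)\quad(j\ge1).$$
The ball $B(y,\rho/2)$ lies in $B$, and $r+b\asymp\rho$ on it. Let $\epsilon=h\rho^{1-\alpha}\asymp b(\lambda/R)^{\alpha-1}$. By \eqref{core}, $|z_j|\lesssim\epsilon$ for $j\le k-d+2$. Since $\|v\|_k\lesssim1$, we also have $\|z_j\|_{H^1}\lesssim h\lesssim\epsilon$ for $\frac d2\le j\le k$, and $\|z_{k+1}\|_{L^2}\lesssim\epsilon$.

By \eqref{jet}, $\Delta z_j=z_{j+2}-\Pi_j$. Here $\Pi_j$ is a sum of nonempty products of the $z_i$, with indices adding up to $j$. Its coefficients are multiples of powers of $\rho^mQ_\beta(y+\rho\,\cdot)$, and are bounded with all their derivatives. We apply interior elliptic estimates finitely many times, on balls which shrink to $B(0,\frac14)$.

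First, induction on $l\ge1$ gives $\|z_j\|_{C^{2l-1,1/2}}\lesssim\epsilon$ for $j\le k-d+2-2l$. Hence $|\nabla^iz_j|\lesssim\epsilon$ for $i+j\le k-d$. Next we claim that $\|z_j\|_{H^i}\lesssim\epsilon$ for $i+j\le k+1$. This is now known for $i\le1$. For $i\ge2$ we use
$$\|z_j\|_{H^i}\lesssim\|z_j\|_{L^2}+\|z_{j+2}\|_{H^{i-2}}+\|\Pi_j\|_{H^{i-2}} .$$
The last norm involves products of factors $\nabla^{i'}z_{j'}$ with $i'\le i-2$ and $\sum(i'+j')\le k-1$. All factors but one have $i'+j'\le k/2\le k-d$, and are bounded. The remaining one is $O(\epsilon)$ in $L^2$ by induction on $i$. This proves the claim, and the cases $j=0,1$ give \eqref{scales}.

\underline{Step 2:} \emph{the region $4(1-t)\le|x|\le4$.} Define $t'\in[0,t]$ by $|x|=4(1-t')$. At the corresponding time $\tau'$, Step 1 and \eqref{expQ} show that $(u_0-\Phi,u_1)$ is $O(h(\tau'))$ in $\cH(\{1\le r\le7\})$. Apply Lemma \ref{lemS} to the solution $(1-t')^mu(t'+(1-t')\,\cdot,(1-t')\,\cdot)$. Since $h(\tau')\le(1-t')^{\ell-\alpha}$, this gives \eqref{scales} with $\Phi$ in place of $Q_\lambda$. The difference $\Phi-Q_\lambda$ contributes $O((\lambda/R)^\alpha)$, and $\lambda/R\lesssim b$.

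\underline{Step 3:} \emph{the region $|x|\ge4$.} By \eqref{init} and Lemma \ref{lemS}, $\bu(t)$ is bounded in $\cH(B(x,2))$. Write $\bu(0)$ as the sum of a compactly supported pair and a pair which is small in $X_\sigma$. The small pair generates a solution which is bounded in $X_\sigma$ on $[0,1]$. By finite speed of propagation, this solution equals $u$ outside a fixed ball. Together with \eqref{scales}, this proves the last assertion.
\end{proof}

\section{End of the proof of Theorem \ref{thm1}}\label{sec4}

\subsection{Closing the bootstrap}

For a datum in $\cO$, let $\tau^*$ be the first time $\tau\ge\tau_0$ at which $|\au|\ge e^{-\eta\tau}$. We set $\tau^*=\infty$ if there is none.

\begin{lemma}[Only the unstable modes can exit]\label{lemexit}
Let $\bu(0)\in\cO$ satisfy \eqref{T3} at $\tau_0$. Then the solution exists and is trapped at all finite times $\tau\in[\tau_0,\tau^*]$, and at these times
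\begin{equation}\label{improved}
\|\xi\|_k+|\as|+|\pa_\tau a_\ell|\lesssim e^{-2\eta\tau}.
\end{equation}
If $\tau^*=\infty$, then also $|\au|\lesssim e^{-2\eta\tau}$. Moreover, $\tau^*$ is continuous on the subset of $\cO$ where it is finite.
\end{lemma}

\begin{proof}
Suppose $u$ is trapped on an interval starting at $\tau_0$. In case (A) we have $b^\delta N^2\lesssim e^{-4\eta\tau}$, with $4\eta\le1$. So \eqref{init} and Proposition \ref{propE} give $\Theta\lesssim e^{-2\eta\tau}$. By Lemma \ref{lemerr},
\begin{equation}\label{ode}
\|\xi\|_k\lesssim e^{-2\eta\tau},\qquad\pa_\tau a_i=(\ell-i)a_i+O(e^{-2\eta\tau}).
\end{equation}
Integrating from $\tau_0$ for $i\ge\ell$ gives \eqref{improved} and $|a_\ell-1|\lesssim e^{-2\eta\tau_0}$. Thus the inequalities \eqref{T2} are strict. So are the inequalities \eqref{T1}, by Lemma \ref{lemcore}. By Lemma \ref{lemspace}, the $X_\sigma$ norm stays bounded as long as $\tau$ does. The solution therefore continues, and remains trapped, until $\tau^*$. If $\tau^*=\infty$, we bound $\au$ by integrating \eqref{ode} from infinity.

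At a trapped time with $|\au|=e^{-\eta\tau}$, \eqref{ode} gives $\pa_\tau|\au|^2\ge2e^{-2\eta\tau}-Ce^{-3\eta\tau}>0$. So $e^{\eta\tau}|\au|$ crosses the value $1$ transversally, and the continuity of $\tau^*$ follows from that of the flow. If \eqref{T3} fails at $\tau_0$, then $\tau^*=\tau_0$ for all nearby data.
\end{proof}

\subsection{The initial data and the proof of Proposition \ref{propmain}}

We choose data whose time derivatives of order $k$ and $k+1$ vanish on $B$. This amounts to solving a system of ODEs in $r$.

\begin{lemma}[Prepared data]\label{lemdata}
On the ball $\{\zeta\in\RR^\ell:|\zeta|\le2e^{-\eta\tau_0}\}$ there is a continuous map $\zeta\mapsto\bu^\zeta\in\cO$, with smooth compactly supported values, such that $|\au(\tau_0)-\zeta|\le e^{-2\eta\tau_0}$.
\end{lemma}

\begin{proof}
Here $h$ and $b$ are taken at $\tau_0$. For $\theta$ near $1$ define
$$\mu(\theta)=\frac{\theta^\ell}{\ell!}+\sum_{i<\ell}\zeta_i\frac{\theta^i}{i!},\qquad\kappa\beta(\theta)^\alpha=h\mu(\theta),\qquad\bar u_j=\pa_\theta^jQ_{\beta(\theta)}\big|_{\theta=1}.$$
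By \eqref{defM}, $\beta=\beta(1)$ lies in $[b/M,Mb]$. We have $\Delta\bar u_j+(\bar u^p)_j=0$. Lemma \ref{lemQ} gives $|\bar u_j|\lesssim h\phi$ for $j\ge1$, and
\begin{equation}\label{tail}
h^{-1}r^\gamma\big(\mathbf 1_{j=0}\,\Phi-\bar u_j\big)=\mu^{(j)}(1)+O\big((b/r)^g\big)\qquad\text{for }r\ge b,\ j\ge0 .
\end{equation}
Let $(u_j)_{j<k}$ be the regular radial solution of
\begin{equation}\label{prep}
\Delta u_j+(u^p)_j=u_{j+2},\quad u_j(0)=\bar u_j(0)\quad(0\le j<k),\qquad u_k=u_{k+1}=0 .
\end{equation}
It is smooth, depends continuously on $\zeta$, and exists as long as it stays bounded.

\underline{Step 1:} \emph{comparison with $\bar u$.} Let $z_j=h^{-1}(u_j-\bar u_j)$, $V=pQ_\beta^{p-1}$ and $Z(r)=\max_{j<k}\sup_{[0,r]}|z_j|/\phi$. Then
$$h(\Delta+V)z_j=u_{j+2}-\big[(u^p)_j-(\bar u^p)_j-hVz_j\big].$$
Each monomial in the bracket contains a factor $hz_i$, and a second factor which is either some $hz_l$ or some $\bar u_l$ with $l\ge1$. So the bracket is $O(h\phi WZ(1+Z)^{p-1})$. The proof of \eqref{G2} applies equally on $[0,2K]$, and gives
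$$Z(r)\lesssim r^2+\int_0^r\big(1+W(1+Z)^{p-1}\big)Z\,x\,dx .$$
Since $\alpha>2$, we have $\int_0^\infty x^3W\,dx\lesssim b^2$. As long as $Z\le1+\tau_0r^2$, it follows that $\int_0^rW(1+Z)^{p-1}x\,dx\lesssim1+\tau_0^pb^2\lesssim1$, and Gronwall's lemma gives $Z\lesssim r^2$. By continuity, the solution exists on $[0,2K]$ and
\begin{equation}\label{close}
|u_j-\bar u_j|\lesssim hr^2\phi\qquad(0\le j<k).
\end{equation}

\underline{Step 2:} \emph{the datum.} For a large constant $R_*$ set
$$\bu^\zeta=\big(\chi_Ku_0+(1-\chi_K)\chi_{R_*}\Phi,\ -\chi_Ku_1\big).$$
By \eqref{jet}, the rescaled time derivatives of the corresponding solution at $\tau_0$ coincide on $B$ with the functions $u_j$ of \eqref{prep}. By \eqref{close} and interior regularity, $u_0-\Phi$ and $u_1$ are $O(h)$ in $C^{k+1}(\{1\le r\le3K/2\})$. So the second condition in \eqref{init} holds if $R_*$ and $\tau_0$ are large.

\underline{Step 3:} \emph{the parameters.} Define $v$ by \eqref{defv}. By \eqref{close} and \eqref{adm}, $h|v_j|\lesssim r^{-m}\vartheta$ for all $j$. In particular $|a|\lesssim1$. Expanding $u^p=(\Phi-hv)^p$, we see that $hg_j$ is at least quadratic in $hv$. Hence $|g_j|\lesssim h^{-1}r^{-m-2}\vartheta^2\le\vartheta\,r^{-2-\gamma}$. Since $\Theta=0$, Lemma \ref{lemdec} gives $\|\xi\|_k\lesssim b^\delta$.

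Now evaluate $r^\gamma v_j$ at $r=b^{\delta/d}$ in two ways: from \eqref{dec} and \eqref{strauss}, and from \eqref{tail} and \eqref{close}. This gives
$$\sum_{i=j}^{k-1}\frac{a_i}{(i-j)!}=\mu^{(j)}(1)+O(b^{2\delta/d})\qquad(0\le j<k).$$
Solving this triangular system, we find $a=(\zeta,1,0,\dots,0)+O(e^{-4\eta\tau_0})$. This proves \eqref{init} and the bound on $\au-\zeta$.

It follows that \eqref{outer} holds, while \eqref{core} holds by \eqref{close}. Step 2 of the proof of Lemma \ref{lemcore} uses only these two facts and $b/M\le\beta\le Mb$. It shows that $Q_{Mb}<u_0<Q_{b/M}$. Then $pu_0^{p-1}$ is admissible, and Step 3 of that proof gives $u_1<0$. Hence $\bu^\zeta\in\cO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propmain}]
Suppose that $\tau^*<\infty$ for every $\bu^\zeta$. By Lemma \ref{lemexit}, the map $\zeta\mapsto\au(\tau^*)$ is continuous on the ball, and it never vanishes. On the boundary sphere we have $\tau^*=\tau_0$ and $\au\cdot\zeta>0$. This contradicts Brouwer's theorem.
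\end{proof}

\subsection{The rate and the Sobolev norms near the blow up time}

Together with Proposition \ref{propmain}, the next statement proves Theorem \ref{thm1}.

\begin{proposition}[Trapped solutions blow up]\label{propblow}
Let $\bu(0)\in\cO$ and $\tau^*=\infty$. Then $u$ blows up at $T=1$, satisfies (i), and satisfies (ii) for $s\ge\sigma$. If $\bu(0)\in\dot H^1\times L^2$, it satisfies all of (i)--(iv).
\end{proposition}

\begin{proof}
Constants may now depend on $\bu(0)$ and $s$. By \eqref{improved}, $a_\ell$ has a limit in $[\frac12,\frac32]$. Since $\lambda=(1-t)\beta$ and $b=b(\tau_0)(1-t)^{\ell/\alpha-1}$, (i) follows from \eqref{match}. In particular $u(t,0)\to\infty$.

Let $I$ be the integer with $\varrho=2^I\lambda\in[1,2)$. Write $\chi_\varrho=\chi_\lambda+\sum_{i=1}^I(\chi_{2^i\lambda}-\chi_{2^{i-1}\lambda})$ and apply \eqref{scales} to each piece. For $1\le s\le s_+$, scaling gives
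\begin{equation}\label{sum}
\big\|\chi_\varrho(u-Q_\lambda,\pa_tu)\big\|_{\dot H^s\times\dot H^{s-1}}\lesssim\sum_{i=0}^I(2^i\lambda)^{s_c-s}\epsilon(2^i\lambda).
\end{equation}
Note that $\sum_{i\le I}\epsilon(2^i\lambda)\lesssim1$, and that $\epsilon(2^i\lambda)\to0$ for each fixed $i$.

Let $s>s_c$ and $s\ge\sigma$. The norm in (ii) equals $\lambda^{s-s_c}\|(u-Q_\lambda,\pa_tu)\|_{\dot H^s\times\dot H^{s-1}}$. The part \eqref{sum} contributes $\sum2^{-i(s-s_c)}\epsilon(2^i\lambda)$, which tends to $0$. The rest contributes $O(\lambda^{s-s_c})$, by Lemma \ref{lemspace} and the bounds $|\nabla^jQ_\lambda|\lesssim r^{-m-j}$. This proves (ii) for these $s$.

If $\bu(0)\in\dot H^1\times L^2$, we may take $\sigma=1$, so (ii) holds in full. For $1\le s\le s_c$, \eqref{sum} and Lemma \ref{lemspace} then give
$$\bu=(\chi_\varrho Q_\lambda,0)+O(1)\quad\text{in }\dot H^s\times\dot H^{s-1}.$$
For $s<s_c$ we have $\|\chi_\varrho Q_\lambda\|_{\dot H^s}\lesssim\sum_{i\le I}(2^i\lambda)^{s_c-s}\lesssim1$. This proves (iii) and the second part of (iv).

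Finally let $H_i=(\chi_{2^i}-\chi_{2^{i-1}})\Phi$ for $i\in\mathbb Z$. By scaling and \eqref{expQ},
$$\|\chi_\varrho Q_\lambda\|_{\dot H^{s_c}}=\|\chi_{2^I}Q\|_{\dot H^{s_c}}=\|H_1+\dots+H_I\|_{\dot H^{s_c}}+O(1).$$
The product $\langle H_i,H_j\rangle_{\dot H^{s_c}}$ depends only on $n=|i-j|$. Its modulus is at most $\||\nabla|^{2s_c}H_0\|_{L^\infty}\|H_{-n}\|_{L^1}\lesssim2^{-n(d-m)}$. Hence $\|H_1+\dots+H_I\|_{\dot H^{s_c}}^2=\varpi I+O(1)$ for a constant $\varpi=\varpi(d,p)\ge0$. This constant is positive, because $\dot H^{s_c}\subset L^{d/m}$ and the $L^{d/m}$ norm of the sum is unbounded. Since $I\sim\frac\ell{\alpha\log2}|\log(1-t)|$, (iv) follows.
\end{proof}

\section{The Lipschitz manifold and its codimension}\label{sec5}

In this section $v,a,\Theta,N,\cE$ refer to case (B), so that $q=k-2$.

\subsection{An invariant cone for differences}

For a large constant $A$ set
$$\cC=|\au|^2-a_\ell^2-|\as|^2-A\,\cE .$$

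\begin{lemma}[Cone property]\label{lemcone}
Let $u$ and $\tilde u$ be trapped at $\tau_0$, with $\cC(\tau_0)>0$. Then $\au\ne0$ as long as both remain trapped, and they cannot both remain trapped forever.
\end{lemma}

\begin{proof}
By \eqref{mod} and \eqref{lyap}, $\pa_\tau\cC\ge2|\au|^2+2A\cE-C|a|\Theta-CAb^\delta N^2$. With \eqref{coer}, this gives
$$\pa_\tau\cC-\cC\ge|a|^2+3Ac_0\Theta^2-C|a|\Theta-CAb^\delta N^2 .$$
Recall that $N\lesssim|a|+\Theta$. The right side is thus nonnegative if we take $A$ large and then $\tau_0$ large. Hence $\cC(\tau)\ge e^{\tau-\tau_0}\cC(\tau_0)>0$. If $\au=0$, the same bounds give $\cC\le-|a|^2-Ac_0\Theta^2+CAb^\delta N^2\le0$, which is excluded. Finally $\cC\lesssim N^2\lesssim1$ while both solutions are trapped.
\end{proof}

\subsection{The unstable directions}

Let $u^*$ be the solution with datum $\bu^*$, and let $S(t)$ be the flow of (NLW). For a datum $\bu$, let $J(\bu)\in\cJ_{k-2}$ be the sequence \eqref{defv} at time $\tau_0$, restricted to $j\le k-1$. It depends smoothly on the restriction of $\bu$ in $H^k(B)\times H^{k-1}(B)$. The sequence $v(\tau_0)$ of case (B) is $J(\bu(0))-J(\tilde{\bu}(0))$.

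\begin{lemma}[Realizing the unstable modes]\label{lemdir}
There are smooth compactly supported radial pairs $\boldsymbol e_0,\dots,\boldsymbol e_{\ell-2}$ such that, in $\cJ_{k-2}$,
$$DJ(\bu^*)\boldsymbol e_i=\Psi_i+O(e^{-\eta\tau_0}),\qquad\frac d{d\theta}\Big|_{\theta=0}J\big(S(-\theta)\bu^*\big)=\Psi_{\ell-1}+O(e^{-\eta\tau_0}).$$
\end{lemma}

\begin{proof}
Let $v^*\in\cJ_k$ be the sequence \eqref{defv} for $u^*$ at $\tau_0$. It equals $\Psi_\ell+O(e^{-\eta\tau_0})$. The derivative in $\theta$ is the shifted sequence $(v^*_{j+1})_{j\le k-1}$, and this proves the second formula.

The linearization at $u^*$ of the first relation in \eqref{jet} is the system \eqref{fB}, \eqref{ell} with $\tilde u=u=u^*$. Consider it at $\tau_0$ and impose $v_q=v_{q+1}=0$. We get $q$ linear equations with smooth coefficients. Their regular radial solutions are smooth on $\RR^d$ and form a space of dimension $q$, parametrized by the values at the origin. On this space $\Theta=0$, so \eqref{xi} gives $N\lesssim|a|$ and $\|\xi\|_q\lesssim b^\delta|a|$. Hence $v\mapsto a\in\RR^q$ is injective, and so bijective. In particular there is a solution $v=\Psi_i+O(b^\delta)$. Take $\boldsymbol e_i=h\chi_K(-v_0,v_1)$.
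\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}

By Lemma \ref{lemdir} the $\boldsymbol e_i$ are linearly independent. Let $Y$ be a closed complement of their span in $X_\sigma$; it has codimension $\ell-1$. For small $(\bg,\zeta)\in Y\times\RR^\ell$ put
$$\Xi(\bg,\zeta)=S(-\zeta_{\ell-1})\Big(\bu^*+\bg+\sum_{i\le\ell-2}\zeta_i\boldsymbol e_i\Big).$$
This map is continuous into $X_\sigma$. Near the origin its values lie in $\cO$ and satisfy \eqref{T3} strictly at $\tau_0$. By Appendix \ref{appB} it is $C^1$ into $H^k(B)\times H^{k-1}(B)$, so that $J\circ\Xi$ is $C^1$. Lemma \ref{lemdir} gives the derivative of $J\circ\Xi$ in $\zeta$ at the origin.

By the mean value theorem there are therefore $L\ge1$ and $\rho>0$, depending on $\tau_0$, with the following property. If $\|\bg\|,\|\bg'\|<\rho/L$, $|\zeta|,|\zeta'|\le\rho$ and $|\zeta-\zeta'|>L\|\bg-\bg'\|$, then
$$J(\Xi(\bg,\zeta))-J(\Xi(\bg',\zeta'))=\sum_{i<\ell}(\zeta_i-\zeta_i')\Psi_i+O\big(e^{-\eta\tau_0}|\zeta-\zeta'|\big).$$
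By \eqref{coer}, the difference of the two solutions then satisfies
\begin{equation}\label{incone}
\cC(\tau_0)>0,\qquad\au(\tau_0)\cdot(\zeta-\zeta')>0 .
\end{equation}

\underline{Step 1:} \emph{existence.} Fix $\bg$ with $\|\bg\|<\rho/L$. Suppose that the exit time $\tau^*(\zeta)$ of $\Xi(\bg,\zeta)$ is finite for all $|\zeta|\le\rho$. Apply case (B) to this solution and $\tilde u=u^*$, and consider the continuous homotopy
$$\mathcal F_\theta(\zeta)=\au\big(\tau_0+\theta(\tau^*(\zeta)-\tau_0)\big),\qquad0\le\theta\le1 .$$
For $|\zeta|=\rho$, \eqref{incone} holds with $(\bg',\zeta')=(0,0)$. So $\mathcal F_0$ has degree one, and by Lemma \ref{lemcone} no $\mathcal F_\theta$ vanishes on that sphere. Hence $\mathcal F_1$ has a zero in the ball.

On the other hand, apply Lemma \ref{lemexit} to both solutions at $\tau=\tau^*(\zeta)$. It gives $v=\sum_{i\le\ell}\hat a_i\Psi_i+O(e^{-2\eta\tau})$, with $|(\hat a_i)_{i<\ell}|=e^{-\eta\tau}$. So $\mathcal F_1(\zeta)\ne0$ for all $\zeta$, a contradiction. We conclude that $\tau^*=\infty$ for some $\zeta=\zeta(\bg)$.

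\underline{Step 2:} \emph{uniqueness and Lipschitz dependence.} Suppose that $\Xi(\bg,\zeta)$ and $\Xi(\bg',\zeta')$ both have $\tau^*=\infty$. By \eqref{incone} and Lemma \ref{lemcone}, $|\zeta-\zeta'|\le L\|\bg-\bg'\|$. Hence $\zeta(\bg)$ is unique and Lipschitz in $\bg$, and $\zeta(0)=0$.

\underline{Step 3:} \emph{conclusion.} The set
$$\mathcal M=\Big\{\bu^*+\bg+\sum_{i\le\ell-2}\zeta_i(\bg)\boldsymbol e_i\ :\ \bg\in Y,\ \|\bg\|<\rho/L\Big\}$$
is a Lipschitz graph of codimension $\ell-1$ which contains $\bu^*$. Each solution issued from $\mathcal M$ is a time translate of a solution covered by Proposition \ref{propblow}, and blows up at $T=1-\zeta_{\ell-1}(\bg)$. The flow preserves the property of belonging to $\dot H^1\times L^2$. Theorem \ref{thm2} follows.\qed

\appendix

\section{Proof of the properties of the ground state}\label{appA}

The numbers $\alpha$ and $\alpha_2=\alpha+\sqrt\triangle$ are the roots of $X^2-(d-2-2m)X+2(d-2-m)$. This polynomial takes the value $4+2m>0$ at $X=2$, and its minimum is at $s_c-1>2$. Hence $\alpha>2$.

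Let $x=\log r$ and $w(x)=c_\infty-r^mQ(r)$. Then $w'=-r^m\Lambda Q$ and
$$w''+(\alpha+\alpha_2)w'+\alpha\alpha_2w=n(w):=(c_\infty-w)^p-c_\infty^p+pc_\infty^{p-1}w .$$
As $x\to-\infty$ we have $w\to c_\infty$, $w'\to0$ and $w'<0$. Consider the maximal interval $(-\infty,x_1)$ on which $w>0$ and $w'<0$. There $n(w)\ge0$ by convexity, so $Z=e^{\alpha x}(w'+\alpha_2w)$ is positive and nondecreasing. On this interval
$$(e^{\alpha_2x}w)'=e^{(\alpha_2-\alpha)x}Z>0,\qquad(e^{(\alpha+\alpha_2)x}w')'=e^{(\alpha+\alpha_2)x}(c_\infty-w)\big[(c_\infty-w)^{p-1}-c_\infty^{p-1}\big]<0 .$$
Thus $-\alpha_2w<w'<0$, and neither $w$ nor $w'$ can vanish at a finite $x_1$. So $x_1=\infty$, which means that $0<Q<\Phi$ and $\Lambda Q>0$.

The limit of $w$ at $+\infty$ is $0$, since otherwise the equation would force $w'+(\alpha+\alpha_2)w\to-\infty$. Hence $(w,w')$ converges to a sink with eigenvalues $-\alpha$ and $-\alpha_2$, and $w=O(e^{-3\alpha x/4})$. It follows that $Z'=e^{\alpha x}n(w)=O(e^{-\alpha x/2})$. So $Z=Z_\infty+O(e^{-\alpha x/2})$, and $Z_\infty>0$ by monotonicity. Integrating the formula for $(e^{\alpha_2x}w)'$ gives
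$$w=\kappa e^{-\alpha x}+O(e^{-(\alpha+g)x}),\qquad\kappa=\frac{Z_\infty}{\alpha_2-\alpha}>0,$$
for any $0<g<\min(\alpha/2,\alpha_2-\alpha)$. This expansion can be differentiated once because $w'=e^{-\alpha x}Z-\alpha_2w$, and then any number of times by the equation. This proves \eqref{expQ}, and hence $\Lambda Q\asymp(1+r)^{-\gamma}$.\qed

\section{The Cauchy problem}\label{appB}

The fractional Leibniz rule \cite{GO} states that
$$\||\nabla|^s(f_1f_2)\|_{L^n}\lesssim\||\nabla|^sf_1\|_{L^{n_1}}\|f_2\|_{L^{n_2}}+\|f_1\|_{L^{n_3}}\||\nabla|^sf_2\|_{L^{n_4}}$$
for $s\ge0$ and exponents in $(1,\infty)$ with $\frac1n=\frac1{n_1}+\frac1{n_2}=\frac1{n_3}+\frac1{n_4}$. With the embedding $\dot H^1\subset L^{2d/(d-2)}$ it gives, for $s\ge1$,
$$\|f_1\cdots f_p\|_{\dot H^{s-1}}\lesssim\sum_i\|f_i\|_{\dot H^s}\prod_{l\ne i}\|f_l\|_{L^{d(p-1)}} .$$
Moreover $\dot H^\sigma\cap\dot H^{s_+}\subset\dot H^{s_c+\frac1{p-1}}\subset L^{d(p-1)}$. So $\bu\mapsto(0,u^p)$ is a continuous polynomial map on $X_\sigma$, where the free wave group is isometric.

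Picard iteration then gives the usual local theory. Solutions continue as long as their norm is bounded, small data give solutions which are bounded on $[0,1]$, and finite speed of propagation holds. The product estimate with $s=1$ shows that membership of $\dot H^1\times L^2$ persists. On a compact interval $I$ of existence, the solution in $C(I;X_\sigma)$ depends smoothly on the datum. By the equation, the same holds in $C^1(I;H^k(B)\times H^{k-1}(B))$. Hence $(t,\bu)\mapsto S(t)\bu$ is $C^1$ with values in $H^k(B)\times H^{k-1}(B)$.

\begin{lemma}[Stability of $\Phi$ away from the origin]\label{lemS}
There is $\epsilon_0>0$ with the following property. Let $u$ be a solution on $[0,t_1]$ with $t_1\le1$, and let $|x|\ge4$. If $\epsilon=\|\bu(0)-(\Phi,0)\|_{\cH(B(x,3))}\le\epsilon_0$, then $\|\bu(t)-(\Phi,0)\|_{\cH(B(x,2))}\lesssim\epsilon$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
On $B(x,3)$, the function $\Phi$ is a stationary solution whose derivatives are bounded independently of $x$. Let $y(t)=\|\bu(t)-(\Phi,0)\|_{\cH(B(x,3-t))}$. The local energy inequality and the algebra property of $H^k$ give $y(t)\le C\epsilon+C\int_0^t(y+y^p)$. Gronwall's lemma and a continuity argument give the result.
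\end{proof}

\end{document}
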